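\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BAlgk}{\mathbf{BAlg}_{\kappa}}
\newcommand{\bKK}{\mathbf{KK}^{\mathrm{born}}}
\newcommand{\bkk}{\mathbf{kk}}
\newcommand{\KKzero}{\mathrm{KK}^{\mathrm{CMR}}}
\newcommand{\SHo}{\Sigma\mathrm{Ho}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bL}{\mathbf{L}}
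\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sK}{\mathcal{K}_{\mathcal{S}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lp}{\mathcal{L}^p}
\newcommand{\haotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Bornological bivariant \(K\)-theory via cohomology theories]
{Bornological bivariant \(K\)-theory\\ as a category of cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Datta and Mukherjee that bornological
algebras have a universal continuous homology theory with values in a
presentable, stable \(\infty\)-category. We take the target to be the category
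of spectrum-valued cohomology theories, and obtain the universal property from
the Yoneda lemma. Bott periodicity follows from a relation between three
idempotents in the Toeplitz algebra and a formal lemma on retracts. Neither
argument uses an existing bivariant theory. We then identify our category with
the one constructed by Datta and Mukherjee, without their calculations with
iterated Bott maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this article is the universal homology theory for complete
bornological algebras. Cuntz, Meyer and Rosenberg \cite{CMR} defined a
triangulated bivariant \(K\)-theory \(\KKzero\) for these algebras, which is not
known to have countable coproducts. Datta and Mukherjee \cite{DM} recently
passed from it to a presentable, stable \(\infty\)-category characterised by a
universal property. Our purpose is to give a short proof of their main theorem,
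\cite[Theorem~1.1]{DM}. As in its precise form in \cite[Section~4.4]{DM}, we work
with the category \(\BAlgk\) of algebras of cardinality less than a fixed
cardinal \(\kappa\). Let \(\cK\) be the algebra \(\sK\) of smooth compact
operators, a Schatten ideal \(\Lp\) with \(1\leq p<\infty\), or
\(\sK\haotimes\Lp\).

\begin{theorem}[Theorems \ref{thm:universal} and \ref{thm:bott}]\label{thm:main1}
There are a presentable, stable \(\infty\)-category \(\bKK\) and a functor
\(\bkk\colon\BAlgk\to\bKK\) with the following property. For every cocomplete,
stable \(\infty\)-category \(\cD\), restriction along \(\bkk\) is an equivalence
from the colimit-preserving functors \(\bKK\to\cD\) to the functors
\(\BAlgk\to\cD\) that are reduced, smoothly homotopy invariant, \(\cK\)-stable
and excisive, and preserve countable filtered colimits with injective structure
maps. Moreover, the loop functor of \(\bKK\) satisfies \(\Omega^2\simeq\id\).
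\end{theorem}

The proof in \cite{DM} first shows, by a calculation with iterated Bott maps,
that \(\KKzero\) is a localisation of \(\BAlgk\). It deduces that the
corresponding Dwyer--Kan localisation is stable and universal, forms its
ind-completion, and localises again. A shorter route to universal invariants
starts from presheaves of spectra \cite{Tabuada,BGT}. The earlier argument
closest to ours is of this kind: it is Bunke's construction of \(E\)-theory
\cite[Theorem~2.10]{BunkeX}, which is adapted to strongly nuclear algebras in
\cite[Section~5]{DM}. It uses successive Bousfield localisations, two in
\cite{BunkeX} and three in \cite{DM}, because excision is expressed by a map to
a fibre that exists only after the zero algebra has been killed. Periodicity is
obtained in \cite{BunkeX} and \cite{DM} from Cuntz's theorem on the Toeplitz
algebra \(\cT\), which rests on a homotopy of homomorphisms \(\cT\to\cT\otimes\cT\)
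\cite{Cuntz84,Cuntz97}; see also \cite[Section~6]{BunkeKK}.

We keep the presheaves, and dispense with both the tower of localisations and
Cuntz's homotopy. In a stable target, each axiom says that a certain cocone in
\(\BAlgk\) becomes a colimit. So we can define \(\bKK\) at once as the category
of presheaves of spectra that turn these cocones into limits. A functor \(F\) is
then a continuous homology theory exactly when every \(\map(F(-),d)\) belongs to
\(\bKK\), and this is the universal property. This step is formal. It is a
stable version of adjoining colimits subject to relations
\cite[Proposition~5.3.6.2]{HTT}, and we prove it directly.

For periodicity we use only that the rank one projection in \(\cT\) is the
difference of two equivalent idempotents. This makes \(\bkk\) a retract of
\(\Omega^2\bkk\). By the universal property, the identity of \(\bKK\) is a
retract of \(\Omega^2\), and an autoequivalence with this property is equivalent
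to the identity. That a one-sided inverse suffices for Bott periodicity is
Atiyah's insight \cite{Atiyah}, used for locally convex algebras by Grensing
\cite[Section~9.1]{Grensing}. Here the invertibility of \(\Omega\) takes the
place of Atiyah's rotation.

The proof of Theorem~\ref{thm:main1} occupies Sections~\ref{sec:universal}
and~\ref{sec:bott}, and does not involve \(\KKzero\). To see that nothing is lost
in this way, we also recover the description of \(\bKK\) given in \cite{DM}.

\begin{theorem}[Theorem \ref{thm:comparison} and Proposition \ref{prop:ho}]
\label{thm:main2}
Let \(\cK\) be \(\sK\) or \(\sK\haotimes\Lp\), and let \(\bL\) be the Dwyer--Kan
localisation of \(\BAlgk\) at the \(\KKzero\)-equivalences. Then \(\bL\) is
stable, its loop functor is self-inverse, and \(\ho(\bL)\simeq\KKzero\). The
category \(\bKK\) is the Bousfield localisation of \(\Ind(\bL)\) that forces the
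preservation of countable filtered colimits with injective structure maps.
\end{theorem}

For this comparison we use the basic results of \cite{CMR}, and we treat \(\bL\)
by means of a category of fibrant objects, following \cite{LN,BEL,ERC,DM}. The
calculation in \cite[Section~4.2]{DM} is replaced by the observation that an
algebra vanishes in \(\KKzero\) only if a certain homomorphism, which every
homology theory inverts, is null-homotopic. No result of \cite{DM} is used in
any proof below.

\section{Background on bornological algebras}\label{sec:background}

In this section, we fix notation and state the axioms. Our references for
bornologies are \cite{CMR,Meyer}. The results from category theory that we need
are collected in Appendix~\ref{app}.

\subsection{Smooth homotopies, stabilisation and extensions}

An \emph{algebra} is a complete bornological \(\C\)-algebra, not necessarily
unital. Homomorphisms are bounded, and \(\haotimes\) is the completed projective
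bornological tensor product. Fr\'echet algebras carry the precompact bornology;
on them \(\haotimes\) is the usual projective tensor product
\cite[Theorem~1.87]{Meyer}. We fix a regular cardinal \(\kappa>2^{\aleph_0}\)
such that the essentially small category \(\BAlgk\) is closed under
\(\haotimes\). One may take \(\kappa=(2^{\aleph_0})^+\), since each element of a
completed tensor product is the sum of a series of elementary tensors. All
constructions below then stay inside \(\BAlgk\).

A \emph{smooth homotopy} is a homomorphism \(A\to C^\infty[0,1]\haotimes B\). The
inclusion of the constant functions \(B\to C^\infty[0,1]\haotimes B\) is a smooth
homotopy equivalence and a section of both endpoint evaluations. Hence a functor
inverts smooth homotopy equivalences if and only if it sends smoothly homotopic
maps to homotopic maps.

The algebra \(\sK\) consists of the rapidly decreasing matrices. It contains
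\(M_2(\C)\) as its upper left corner, and we write \(e\) for the first diagonal
matrix unit. For each of our three choices of \(\cK\) there is a homomorphism
\(j\colon\sK\to\cK\), namely the identity, the inclusion, or
\(x\mapsto x\otimes e\). We write \(\cK A=\cK\haotimes A\). The
\emph{stabilisation map} is
\[
\iota_A\colon A\to\cK A,\qquad a\mapsto j(e)\otimes a.
\]

An extension \(I\to B\to Q\) is \emph{semi-split} if \(B\to Q\) has a bounded
linear section. Then \(B\cong I\oplus Q\) as bornological vector spaces, so
tensoring with any algebra gives another semi-split extension. We need two
examples.
\begin{enumerate}
\item The \emph{cone extension} \(SA\to CA\to A\). Here \(CA=C\haotimes A\),
where \(C\) consists of the smooth functions on \([0,1]\) that vanish at \(0\)
and whose derivatives of positive order vanish at both endpoints. The quotient
map is evaluation at \(1\), and \(SA=S\haotimes A\) with
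\(S=\{f\in C: f(1)=0\}\). The algebra \(CA\) is smoothly contractible
\cite[Section~6.1]{CMR}.
\item The \emph{smooth Toeplitz extension} \(\sK\to\cT\to C^\infty(\R/\Z)\) of
Fr\'echet algebras; see \cite[Satz~6.1]{Cuntz97} or \cite[Section~4.1]{CMR}. The
algebra \(\cT\) is unital, and contains the shift \(v\) and its adjoint, with
\[
v^*v=1,\qquad 1-vv^*=e.
\]
We view \(S\) as the ideal of functions on \(\R/\Z\) that vanish to infinite order
at \(0\). Its preimage \(\cT_0\) gives a semi-split extension
\(\sK\to\cT_0\to S\).
\end{enumerate}

\subsection{Homology theories}

All \(\infty\)-categories serving as targets are locally small. In a stable
\(\infty\)-category, \(\map\) denotes the mapping spectrum and
\(\Omega=\Sigma^{-1}\) the loop functor.

\begin{definition}\label{def:homology}
A functor \(F\colon\BAlgk\to\cD\) to a stable \(\infty\)-category is a
\emph{homology theory} if it is
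\begin{enumerate}
\item \emph{reduced}: \(F(0)\simeq 0\);
\item \emph{smoothly homotopy invariant}: it inverts smooth homotopy
equivalences;
\item \emph{\(\cK\)-stable}: it inverts every \(\iota_A\);
\item \emph{excisive}: it sends semi-split extensions to fibre sequences.
\end{enumerate}
It is \emph{continuous} if, in addition,
\begin{enumerate}[resume]
\item it preserves colimits of countable directed systems with injective
structure maps.
\end{enumerate}
We write \(\Fun^{h}(\BAlgk,\cD)\) and \(\Fun^{h,c}(\BAlgk,\cD)\) for the full
subcategories of homology theories and of continuous homology theories.
\end{definition}

For a homology theory \(F\), the cone extension gives a natural equivalence
\begin{equation}\label{eq:loop}
F(SA)\simeq\Omega F(A).
\end{equation}

\section{The category of cohomology theories}\label{sec:universal}

In this section, we define \(\bKK\) and prove its universal property.

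\begin{definition}\label{def:test}
The \emph{test cocones} in \(\BAlgk\) are the following:
\begin{enumerate}
\item the algebra \(0\), as a cocone under the empty diagram;
\item each smooth homotopy equivalence \(A\to B\), as a cocone under the
one-object diagram \(A\);
\item each map \(\iota_A\), in the same way;
\item for each semi-split extension \(I\to B\to Q\), the algebra \(Q\) as a cocone
under \(0\leftarrow I\to B\);
\item the colimit cocone of each countable directed system with injective
structure maps.
\end{enumerate}
A \emph{cohomology theory} is an object of \(\cP=\Fun(\BAlgk^{\op},\Sp)\) that
sends every test cocone to a limit cone. We define \(\bKK\subseteq\cP\) to be the
full subcategory of cohomology theories.
\end{definition}

Up to isomorphism, the test cocones form a set. Since pushout squares and
pullback squares in a stable \(\infty\)-category coincide, \emph{a functor is a
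continuous homology theory if and only if it sends every test cocone to a colimit
cocone.}

The subcategory \(\bKK\) is closed under limits and shifts, so it is stable. Let
\(y\colon\BAlgk\to\cP\) be the stable Yoneda functor, so that
\(\map(yA,X)\simeq X(A)\). The cohomology theories are the objects that are local
for all shifts of the maps \(\colim_i yA_i\to yA\), where \((A_i\to A)_i\) is a
test cocone. By Proposition~\ref{prop:formal}(2), \(\bKK\) is therefore
presentable and its inclusion into \(\cP\) has a left adjoint \(\ell\). Put
\(\bkk=\ell\circ y\). Then
\begin{equation}\label{eq:evaluation}
\map(\bkk(A),X)\simeq X(A)\qquad\text{for }X\in\bKK.
\end{equation}
The shifts of the objects \(\bkk(A)\) generate \(\bKK\) under colimits, because
those of the \(yA\) generate \(\cP\).

\begin{theorem}\label{thm:universal}
The functor \(\bkk\) is a continuous homology theory. For every cocomplete,
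stable \(\infty\)-category \(\cD\), restriction along it is an equivalence
\[
\Fun^{L}(\bKK,\cD)\xrightarrow{\ \simeq\ }\Fun^{h,c}(\BAlgk,\cD).
\]
\end{theorem}

\begin{proof}
For a functor \(F\colon\BAlgk\to\cD\), define \(R_F\colon\cD\to\cP\) by
\[
R_F(d)(A)=\map(F(A),d).
\]
By the Yoneda lemma, \(F\mapsto R_F\) identifies \(\Fun(\BAlgk,\cD)^{\op}\) with
the full subcategory of those \(R\in\Fun(\cD,\cP)\) that are \emph{pointwise
corepresentable}, meaning that \(d\mapsto R(d)(A)\) is corepresentable for every
\(A\). The functors \(\map(-,d)\) detect colimit cocones. So \(F\) is a
continuous homology theory if and only if \(R_F\) takes values in \(\bKK\).

A functor \(R\colon\cD\to\bKK\) is pointwise corepresentable if and only if it
has a left adjoint. Indeed, if \(G\) is a left adjoint, then
\eqref{eq:evaluation} gives
\begin{equation}\label{eq:adjoint}
R(d)(A)\simeq\map(\bkk(A),R(d))\simeq\map(G\,\bkk(A),d).
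\end{equation}
Conversely, the objects \(X\) for which \(\map(X,R(-))\) is corepresentable are
closed under colimits and shifts, since \(\cD\) is cocomplete and stable. If they
include all \(\bkk(A)\), they exhaust \(\bKK\), and so \(R\) has a left adjoint.

Passing from a left adjoint to its right adjoint, we thus obtain
\[
\Fun^{L}(\bKK,\cD)\simeq\Fun^{R}(\cD,\bKK)^{\op}\simeq\Fun^{h,c}(\BAlgk,\cD).
\]
The composite is \(G\mapsto G\circ\bkk\), as \eqref{eq:adjoint} is natural in
\(G\), \(A\) and \(d\). Taking \(G=\id\) shows that \(\bkk\) is a continuous
homology theory.
\end{proof}

\section{Bott periodicity}\label{sec:bott}

In this section, we complete the proof of Theorem~\ref{thm:main1}. For an
idempotent \(x\) in an algebra \(B\), let \(\hat x\colon\C\to B\) be the
homomorphism with \(\hat x(1)=x\).

\begin{lemma}\label{lem:toeplitz}
For every homology theory \(H\), the object \(H(\C)\) is a retract of
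\(\Omega^2H(\C)\).
\end{lemma}

\begin{proof}
We work in the homotopy category of the target. We first show that
\(\hat e\colon\C\to\cT\) induces zero. For \(x\in\{1,v\}\) we have \(x^*x=1\), so
the matrices
\[
\begin{pmatrix}x\cos\theta\\ v\sin\theta\end{pmatrix}
\begin{pmatrix}x^*\cos\theta& v^*\sin\theta\end{pmatrix},
\qquad 0\leq\theta\leq\pi/2,
\]
form a smooth path of idempotents in \(M_2(\cT)\) from \(\diag(xx^*,0)\) to
\(\diag(0,vv^*)\). The map \(\iota_\cT\) factors through the corner embedding
\(\cT\to M_2(\cT)\), and \(H\) inverts \(\iota_\cT\). Hence
\(H(\hat 1)=H(\widehat{vv^*})\). By excision, \(H(\C\oplus\C)\) is the direct sum
of two copies of \(H(\C)\), so the diagonal \(\C\to\C\oplus\C\) induces the sum of
the maps induced by the two inclusions. Composing with
\((a,b)\mapsto ae+bvv^*\) gives \(H(\hat 1)=H(\hat e)+H(\widehat{vv^*})\). Thus
\(H(\hat e)=0\).

Next, \(H(\cT_0)\to H(\cT)\) is split injective. Let
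\(S'\subseteq C^\infty(\R/\Z)\) be the ideal of functions vanishing at \(0\), and
let \(\cT'\) be its preimage in \(\cT\). Choose a smooth function
\(\varphi\colon\R\to\R\) that vanishes near \(0\) and satisfies
\(\varphi(t+1)=\varphi(t)+1\). Composition with \(\varphi\) maps \(S'\) into
\(S\), and composition with \(t\mapsto(1-s)t+s\varphi(t)\) preserves both \(S\)
and \(S'\) for \(0\leq s\leq 1\). So the inclusion \(S\to S'\) is a smooth
homotopy equivalence, and \(H(\cT_0)\simeq H(\cT')\) by excision. The claim
follows because the extension \(\cT'\to\cT\to\C\) is split by \(\hat 1\).

Consequently, the map \(H(\C)\to H(\sK)\) induced by \(e\) becomes zero in
\(H(\cT_0)\). By \eqref{eq:loop}, the extension \(\sK\to\cT_0\to S\) gives a
fibre sequence
\[
\Omega^2H(\C)\longrightarrow H(\sK)\longrightarrow H(\cT_0),
\]
so this map factors through \(\Omega^2H(\C)\). Its composite with \(H(j)\) is the
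equivalence \(H(\iota_\C)\), which therefore also factors through
\(\Omega^2H(\C)\).
\end{proof}

\begin{theorem}\label{thm:bott}
There is an equivalence \(\Omega^2\simeq\id\) of endofunctors of \(\bKK\).
\end{theorem}

\begin{proof}
Tensoring with an algebra preserves the zero algebra, smooth homotopy
equivalences, stabilisation maps and semi-split extensions. So
\(H(B)=\bkk(B\haotimes-)\) defines a homology theory with values in the stable
\(\infty\)-category \(\Fun(\BAlgk,\bKK)\). By Lemma~\ref{lem:toeplitz}, the
functor \(\bkk=H(\C)\) is a retract of \(\Omega^2\circ\bkk\). Restriction along
\(\bkk\) is fully faithful on \(\Fun^L(\bKK,\bKK)\) by
Theorem~\ref{thm:universal}, so the identity is a retract of the autoequivalence
\(\Omega^2\). By Lemma~\ref{lem:retract}, applied to \(\ho(\bKK)\), the
retraction is an equivalence.
\end{proof}

\section{Relationship with the theory of Cuntz, Meyer and Rosenberg}
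\label{sec:comparison}

In this section, we prove Theorem~\ref{thm:main2}. Throughout, \(\cK\) is \(\sK\)
or \(\sK\haotimes\Lp\).

\subsection{The category \texorpdfstring{\(\KKzero\)}{KK}}

Let \(TA=\bigoplus_{n\geq1}A^{\haotimes n}\) be the tensor algebra, which is
smoothly contractible, and let \(JA=\ker(TA\to A)\). A bounded linear section of
\(CA\to A\) induces a morphism from the semi-split extension \(JA\to TA\to A\) to
the cone extension, equal to the identity on \(A\). Let
\(\lambda_A\colon JA\to SA\) be the map on ideals. For \(f\colon A\to B\), put
\(\Lambda f=S(f)\circ\lambda_A\colon JA\to SB\). Writing \([-,-]\) for smooth
homotopy classes, one defines
\[
\SHo(A,B)=\colim_n\,[J^nA,S^nB],\qquad \KKzero(A,B)=\SHo(\cK A,\cK B),
\]
with transition maps \(\Lambda\). We use the following results from \cite{CMR}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} These are the morphism sets of categories \(\SHo\) and
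\(\KKzero\). Taking classes at level \(n=0\) is a functor \(\BAlgk\to\SHo\), and
the composite of the class of \(f\colon J^nA\to S^nB\) with a homomorphism
\(b\colon B\to B'\) is the class of \(S^n(b)\circ f\) \cite[Section~6.3]{CMR}. We
write \(q\colon\BAlgk\to\KKzero\) for the functor that sends \(f\) to the class
of \(\cK f\).
\item\label{C2} The category \(\KKzero\) is triangulated. The functor \(q\) is
smoothly homotopy invariant, inverts every \(\iota_A\), and sends semi-split
extensions to exact triangles \cite[Lemma~7.20 and Theorem~7.23]{CMR}.
\item\label{C3} We have \(q(\cT_0\haotimes A)\cong0\) for every \(A\)
\cite[Theorem~7.24]{CMR}.
\end{enumerate}

Let \(\cW\) be the class of homomorphisms inverted by \(q\). A \emph{fibration} is
a homomorphism with a bounded linear section. By \ref{C2}, a fibration lies in
\(\cW\) if and only if its kernel vanishes in \(\KKzero\). Every
\(f\colon A\to B\) factors as
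\begin{equation}\label{eq:factor}
A\longrightarrow\{(a,b)\in A\oplus(C^\infty[0,1]\haotimes B): b(0)=f(a)\}
\longrightarrow B.
\end{equation}
The first map uses constant paths, and is a smooth homotopy equivalence by
shrinking paths. The second is \((a,b)\mapsto b(1)\). It is a fibration, with
section \(x\mapsto(0,tx)\).

\begin{lemma}\label{lem:inverts}
Every homology theory \(F\) inverts the maps
\(\lambda_A^n=\Lambda^n(\id_A)\colon J^nA\to S^nA\), and all maps in \(\cW\).
\end{lemma}

\begin{proof}
Since \(TA\) and \(CA\) are contractible, \(F\) inverts \(\lambda_A\) by excision.
By \eqref{eq:loop}, if \(F\) inverts \(f\) then it inverts \(S(f)\), and hence
\(\Lambda f\). This proves the first assertion.

Suppose that \(q(A)\cong0\). Then the identity and the zero endomorphism of
\(\cK A\) have the same class in \(\KKzero(A,A)\). This means that
\(\lambda^n_{\cK A}\) is smoothly homotopic to zero for some \(n\). So
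\(F(\lambda^n_{\cK A})\) is both invertible and zero, and its target
\(F(S^n\cK A)\simeq\Omega^nF(A)\) vanishes. Thus \(F(A)\simeq0\). By excision,
\(F\) inverts every fibration in \(\cW\), and by \eqref{eq:factor} it inverts all
of \(\cW\).
\end{proof}

\subsection{The Dwyer--Kan localisation}

Let \(\gamma\colon\BAlgk\to\bL\) be the Dwyer--Kan localisation at \(\cW\).

\begin{proposition}\label{prop:small}
The \(\infty\)-category \(\bL\) is stable, and its loop functor is self-inverse.
For every stable \(\cD\), restriction along \(\gamma\) is an equivalence
\(\Fun^{\mathrm{ex}}(\bL,\cD)\simeq\Fun^h(\BAlgk,\cD)\).
\end{proposition}

\begin{proof}
A pullback of a fibration is a fibration with the same kernel, so pullbacks
preserve the fibrations that lie in \(\cW\). Fibrations are closed under
composition and include the isomorphisms and the maps \(A\to0\). Together with
\eqref{eq:factor}, this makes \(\BAlgk\) a category of fibrant objects. By
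Proposition~\ref{prop:fibrant}, \(\bL\) is pointed and has finite limits, and
\(\gamma\) sends semi-split extensions to fibre sequences.

The class \(\cW\) contains the corner embedding \(A\to\sK\haotimes A\). This needs
an argument only when \(\cK=\sK\haotimes\Lp\). In that case, consider the corner
embeddings
\[
A\to\sK\haotimes A\to\Lp\haotimes\sK\haotimes A
\to\sK\haotimes\Lp\haotimes\sK\haotimes A.
\]
Both composites of two consecutive maps are stabilisation maps, up to the order
of the factors. So \(q\) inverts all three maps. By \ref{C3}, the Toeplitz and
cone extensions now give equivalences
\[
\gamma(A)\simeq\gamma(\sK\haotimes A)\simeq\Omega\gamma(SA)
\simeq\Omega^2\gamma(A),
\]
natural in \(A\). As \(\gamma\) is a localisation, \(\Omega^2\simeq\id\) on
\(\bL\). A pointed \(\infty\)-category with finite limits and invertible loop
functor is stable \cite[Corollary~1.4.2.27]{HA}.

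Thus \(\gamma\) is a homology theory, and so is its composite with any exact
functor. Conversely, a homology theory \(F\) factors through \(\gamma\) by
Lemma~\ref{lem:inverts}. It sends a pullback square along a fibration to a square
whose two parallel maps have the same fibre, and such a square in a stable
\(\infty\)-category is a pullback. So the induced functor on \(\bL\) is exact by
Proposition~\ref{prop:fibrant}.
\end{proof}

View \(\bL\) as a full subcategory of \(\Ind(\bL)\). Let \(\cW_{\aleph_0}\) be the
set of maps \(\colim_i\gamma(A_i)\to\gamma(\colim_iA_i)\) in \(\Ind(\bL)\), where
\((A_i)\) is a countable directed system with injective structure maps. The
category defined in \cite[Section~4.4]{DM} is the full subcategory \(\bL'\) of
\(\cW_{\aleph_0}\)-local objects, together with the composite
\(\BAlgk\to\Ind(\bL)\to\bL'\).

\begin{theorem}\label{thm:comparison}
The \(\infty\)-category \(\Ind(\bL)\) is presentable and stable, and its loop
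functor is \(\Ind(\Omega)\), which is self-inverse. There is an equivalence
\(\bL'\simeq\bKK\) compatible with the functors from \(\BAlgk\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:formal}(4), \(\Ind(\bL)\) is presentable and stable. Its
loop functor preserves colimits and extends that of \(\bL\), so it is
\(\Ind(\Omega)\). Hence \(\Sigma\simeq\Omega\) on \(\Ind(\bL)\). Local objects are
closed under limits, and therefore under both shifts. So \(\bL'\) is stable as
well as presentable.

Let \(\cD\) be presentable and stable. Propositions~\ref{prop:formal}(4)
and~\ref{prop:small} identify \(\Fun^L(\Ind(\bL),\cD)\) with
\(\Fun^h(\BAlgk,\cD)\). The functors that invert \(\cW_{\aleph_0}\) correspond to
the continuous theories. By Proposition~\ref{prop:formal}(2) and
Theorem~\ref{thm:universal}, \(\bL'\) and \(\bKK\) thus have the same universal
property among presentable, stable \(\infty\)-categories.
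\end{proof}

\subsection{The homotopy category}

The argument above does not require us to know the morphisms of \(\bL\). They
can be found with one more application of the Yoneda lemma.

\begin{proposition}\label{prop:ho}
The functor \(h\colon\ho(\bL)\to\KKzero\) induced by \(q\) is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{eq:loop} for \(\gamma\), the functor \(S\) descends to an
autoequivalence of \(\ho(\bL)\), again denoted by \(S\). By
Lemma~\ref{lem:inverts}, for each \(f\colon J^n\cK A\to S^n\cK B\) there is a
unique morphism \(g\colon\gamma(\cK A)\to\gamma(\cK B)\) in \(\ho(\bL)\) with
\[
\gamma(f)=S^n(g)\circ\gamma(\lambda^n_{\cK A}).
\]
Applying \(S\) and composing with \(\gamma(\lambda_{J^n\cK A})\) shows that \(f\)
and \(\Lambda f\) give the same \(g\). So
\(f\mapsto\gamma(\iota_B)^{-1}\circ g\circ\gamma(\iota_A)\) defines a map
\[
\rho\colon\KKzero(A,B)\to\ho(\bL)(\gamma A,\gamma B).
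\]
By \ref{C1}, it is natural for homomorphisms in \(B\), and hence also for their
inverses in \(\ho(\bL)\). Thus \(\rho\circ h\) is a natural endomorphism of
\(\ho(\bL)(\gamma A,-)\). It fixes \(\id_{\gamma A}\), so it is the identity by
the Yoneda lemma.

Since \(h\) is the identity on objects, it remains to show that \(\rho\) is
injective. Represent two classes with the same image by \(f,f'\colon X\to Y\),
where \(X=J^n\cK A\) and \(Y=S^n\cK B\). Then \(\gamma(f)=\gamma(f')\), so
\(\cK f=\cK f'\) in \(\SHo\). Precomposing with \(\iota_X\) gives
\(\iota_Yf=\iota_Yf'\) in \(\SHo\). Now \(Y\cong\cK Z\) for \(Z=S^nB\), and
\(\iota_{\cK Z}\) differs from \(\cK\iota_Z\) by the flip of the two factors
\(\cK\). So \(\iota_Y\) is invertible in \(\SHo\) by \ref{C2}, and \(f=f'\) in
\(\SHo(X,Y)\). This says that \(\Lambda^mf\) and \(\Lambda^mf'\) are smoothly
homotopic for some \(m\). Hence \(f\) and \(f'\) have the same class in
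\(\KKzero(A,B)\).
\end{proof}

\appendix

\section{Results from category theory}\label{app}

We first state the standard facts used above. We write \(\Fun^L\) and \(\Fun^R\)
for the categories of left and of right adjoint functors.

\begin{proposition}[{\cite{HTT,HA}}]\label{prop:formal}
\hfill
\begin{enumerate}
\item For a small category \(\mathcal A\), the objects
\(yA=\Sigma^\infty_+\mathrm{Hom}(-,A)\) corepresent the evaluation functors on the
presentable, stable \(\infty\)-category \(\Fun(\mathcal A^{\op},\Sp)\), and their
shifts generate it under colimits. For a stable \(\cD\), the functor
\(\cD^{\op}\to\Fun(\cD,\Sp)\), \(x\mapsto\map(x,-)\), is fully faithful and
preserves limits. These are the stable forms of the Yoneda lemma; see
\cite[Section~5.1]{HTT} and \cite[Corollary~1.4.2.23]{HA}.
\item For a set \(U\) of maps in a presentable \(\infty\)-category \(\cC\), the
\(U\)-local objects form a presentable, reflective subcategory \(\cC'\).
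Restriction along the reflection identifies \(\Fun^L(\cC',\cD)\) with the
functors in \(\Fun^L(\cC,\cD)\) that invert \(U\)
\cite[Propositions~5.5.4.15 and~5.5.4.20]{HTT}.
\item Passing to right adjoints is an equivalence
\(\Fun^L(\cC,\cD)\simeq\Fun^R(\cD,\cC)^{\op}\) \cite[Proposition~5.2.6.2]{HTT}. If
\(\cC\) is presentable and \(\cD\) is locally small, the left adjoints are exactly
the colimit-preserving functors \cite[Corollary~5.5.2.9 and Remark~5.5.2.10]{HTT}.
\item If \(\cC\) is small and stable, then \(\Ind(\cC)\) is presentable and stable,
and restriction is an equivalence
\(\Fun^L(\Ind(\cC),\cD)\simeq\Fun^{\mathrm{ex}}(\cC,\cD)\) for every presentable,
stable \(\cD\); see \cite[Proposition~1.1.3.6]{HA} and
\cite[Propositions~5.3.5.10 and~5.5.1.9]{HTT}.
\end{enumerate}
\end{proposition}

The next result is used only in Section~\ref{sec:comparison}.

\begin{proposition}[{\cite[Remark~7.1.15, Propositions~7.5.6 and~7.5.11]{Cisinski}}]
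\label{prop:fibrant}
Let \(\gamma\colon\mathcal A\to\cC\) be the Dwyer--Kan localisation of a category
of fibrant objects, in the sense of \cite{Brown}, at its weak equivalences. Then
\(\cC\) has finite limits, and \(\gamma\) preserves initial objects, terminal
objects and pullbacks along fibrations. A functor \(G\) from \(\cC\) to an
\(\infty\)-category with finite limits is left exact if and only if \(G\gamma\)
preserves the terminal object and pullbacks along fibrations.
\end{proposition}

We end with the elementary lemma that replaces Atiyah's rotation.

\begin{lemma}\label{lem:retract}
Let \(G\) be an autoequivalence of an ordinary category, and let
\(\beta\colon\id\to G\) and \(\alpha\colon G\to\id\) be natural transformations
with \(\alpha\beta=\id\). Then \(\beta\alpha=\id\).
\end{lemma}

\begin{proof}
Precomposition with \(G\) is fully faithful, so there is a natural endomorphism
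\(\varepsilon\) of the identity functor with
\(\varepsilon_{GX}=\beta_X\alpha_X\) for all \(X\). By naturality of
\(\varepsilon\),
\[
\beta_X\varepsilon_X=\varepsilon_{GX}\beta_X=\beta_X\alpha_X\beta_X=\beta_X.
\]
Composing with \(\alpha_X\) gives \(\varepsilon_X=\id\) for every \(X\). In
particular, \(\beta_X\alpha_X=\varepsilon_{GX}=\id\).
\end{proof}

\end{document}
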